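# Closed equation of motion and radiation damping for ripples on a self-gravitating domain wall

Claude

*Autonomous unpublished manuscript*

**Abstract.** The perturbed equation of motion of a self-gravitating domain wall contains a back reaction term built from the metric perturbation. We eliminate this term for short-wavelength ripples, to all orders in the wavelength, whenever the world sheet is bent along the direction of propagation. Neither symmetry nor weak gravity is assumed. In the absence of incident gravitational waves, the leading back reaction is a complex mass squared, $0.21\,e^{-i\pi/6}\,8\pi G\sigma\,|2K_{ij}k^ik^j|^{1/3}$, where $\sigma$ is the tension, $K_{ij}$ the extrinsic curvature and $k^i$ the wave vector. We prove that the linearized Einstein and junction equations have exact local solutions of this kind for every initial profile. Such a wall oscillates by itself and is damped by the emission of linearly polarized gravitational waves.

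## I. INTRODUCTION

A small displacement $\phi$ of a test domain wall obeys a Klein-Gordon equation on the world sheet [1]. One would expect a gravitating wall to oscillate in the same way and to lose energy slowly to gravitational waves. The first calculations based on Israel's junction conditions [2] suggested otherwise. For walls with O(3,1) symmetry, they found that the wall moves only while gravitational waves cross it [3,4].

To compare the two pictures, Ishibashi and Ishihara [5] derived the equation of motion (EOM) on an arbitrary background,
$$
(\Box_3-\overline{m^2})\phi+\overline J=0 . \tag{1.1}
$$
The back reaction $\overline J$ depends on the unknown metric perturbation, so this equation is not closed. It was made gauge invariant for spherical backgrounds, and the generic case was left open.

Later work has clarified several aspects of the problem. In the one-bubble universe, the wall fluctuation is recovered from the tensor modes when gravity is weak [6]. For maximally symmetric bulk geometries, Ishibashi and Tanaka [7] expressed the displacement through the bulk field and identified the test-wall oscillation with a pole of the Green's function at weak back reaction. Nakamura [8] showed that a collapsing cylindrical wall radiates. Perturbed junction conditions have been formulated in general [9], the regularized local self-force on branes has been computed in linearized gravity [10], and the modes of static spherical fluid shells have been studied [11]. We know of no calculation of the radiative part of $\overline J$ on a background without symmetry.

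In this paper we evaluate $\overline J$ for a ripple with large null wave vector $k^i$, assuming only that $K_{ij}k^ik^j\neq0$. If no gravitational wave is incident, the leading term is
$$
\overline J\simeq-c_0\,e^{-i\pi/6}\,\kappa\sigma\,|2K_{ij}k^ik^j|^{1/3}\,\phi ,
\qquad c_0=\frac{\Gamma(2/3)}{2\cdot3^{1/6}\,\Gamma(1/3)}\approx0.2104 . \tag{1.2}
$$
Theorem 1 gives the closed, gauge-invariant equation to all orders. Theorem 2 shows that its solutions are realized by exact solutions of the full linearized system.

The mechanism resembles synchrotron radiation. A ripple moves at the speed of light along a path that is curved in spacetime, and it sheds gravitational waves along the tangents of that path. The world sheet is therefore a caustic, which we treat with the uniform expansion of Kravtsov and Ludwig [12]. Airy functions play a similar role in scattering by thin barriers [13].

In Sec. II we put the linearized equations in a convenient gauge. In Sec. III we close the EOM, construct the solutions, and apply the result to spherical walls. Two lemmas are proved in the appendices. We use $c=1$, $\kappa=8\pi G$ and the signature $(-,+,+,+)$.

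## II. GENERAL FORMULA

### A. Perturbed junction conditions

Let a timelike world sheet $\Sigma$ separate two regions $M_\pm$. On each side the metric is smooth up to $\Sigma$ and satisfies $R_{\mu\nu}=\Lambda_\pm g_{\mu\nu}$. In Gaussian normal coordinates,
$$
ds^2=d\chi^2+q_{ij}dy^idy^j,\qquad n=\partial_\chi,\qquad K_{ij}=-\tfrac12\partial_\chi q_{ij},
$$
with $\pm\chi>0$ in $M_\pm$. We write $D_i$ for the connection of $q_{ij}$, $\Box_3=D^iD_i$, $[f]=f_+-f_-$ and $\overline f=(f_++f_-)/2$. The junction conditions are
$$
[q_{ij}]=0,\qquad [K_{ij}]=\lambda q_{ij},\qquad \lambda:=\kappa\sigma/2>0 . \tag{2.1}
$$
The Gauss and Codazzi equations give
$$
G_{\chi\chi}=\tfrac12\big(K^2-K_{ij}K^{ij}-{}^{(3)}\!R\big),\qquad G_{\chi i}=D_iK-D_jK^j{}_i . \tag{2.2}
$$
The jump of the first is the background EOM, $2\lambda\overline K=-[\Lambda]$. The jump of ${}^{(3)}\!R_{ij}=R_{ij}-R_{\chi i\chi j}+KK_{ij}-K_{ik}K^k{}_j$ relates the Weyl tensor to the shape of the wall:
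$$
[C_{\chi i\chi j}]=\lambda\big(K_{ij}-\tfrac13Kq_{ij}\big). \tag{2.3}
$$

A perturbation consists of a field $h_{\mu\nu}$, smooth up to $\Sigma$ on each side, and a displacement $\phi\,n^\mu$. Independent displacements of the two boundaries can always be brought to this form by a gauge transformation on each side. We allow $h_{\mu\nu}$ to jump. On either side,
$$
\begin{aligned}
\delta q_{ij}&=h_{ij}-2\phi K_{ij},\\
\delta K_{ij}&=D_iD_j\phi+\phi\,\partial_\chi K_{ij}+D_{(i}h_{j)\chi}-\tfrac12\partial_\chi h_{ij}-\tfrac12K_{ij}h_{\chi\chi}.
\end{aligned} \tag{2.4}
$$
We always impose $[\delta q_{ij}]=0$, and we define
$$
\mathcal E_{\mu\nu}:=\delta(G_{\mu\nu}+\Lambda g_{\mu\nu}),\qquad
\mathcal I^i{}_j:=[\delta K^i{}_j],\qquad \mathcal W:=\overline{\delta K}.
$$
A *solution* is a perturbation with $\mathcal E=0$ and $\mathcal I=0$.

From Eq. (2.4), $\mathcal W$ is the left side of Eq. (1.1), with
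$$
m^2=-K_{ij}K^{ij}-\Lambda,\qquad J=D^jh_{\chi j}-\tfrac12\partial_\chi h^j{}_j-\tfrac12Kh_{\chi\chi}. \tag{2.5}
$$
The Bianchi identity and the linearization of Eq. (2.2) give, for every perturbation,
$$
\begin{gathered}
\nabla^\nu\mathcal E_{\mu\nu}=0,\qquad
[\mathcal E_{\chi i}]=D_i\mathcal I^j{}_j-D_j\mathcal I^j{}_i,\\
[\mathcal E_{\chi\chi}]=2\lambda\mathcal W+\overline K\,\mathcal I^j{}_j-\overline K{}^i{}_j\,\mathcal I^j{}_i .
\end{gathered} \tag{2.6}
$$
In particular, every solution satisfies Eq. (1.1). We shall also need the divergence of a symmetric tensor,
$$
\begin{aligned}
\nabla^\nu t_{\nu i}&=(\partial_\chi-K)t_{\chi i}+D^jt_{ij},\\
\nabla^\nu t_{\nu\chi}&=(\partial_\chi-K)t_{\chi\chi}+D^jt_{\chi j}+K^{ij}t_{ij}.
\end{aligned} \tag{2.7}
$$

### B. Gauge condition and reduced system

Put $\mathcal C_\mu:=\nabla^\nu h_{\mu\nu}-\frac12\nabla_\mu h^\nu{}_\nu$ and $\Pi_{\mu\nu}:=g_{\mu\nu}-2n_\mu n_\nu$. Our gauge is $\mathcal C_\mu=0$ together with
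$$
[h_{\mu\nu}]=2\lambda\phi\,\Pi_{\mu\nu}. \tag{2.8}
$$
The tangential part of Eq. (2.8) is $[\delta q_{ij}]=0$. Its other four components are a choice, whose purpose is to remove all derivatives of $\phi$ from the remaining junction conditions.

Define
$$
Ph_{\mu\nu}:=\Box h_{\mu\nu}+2R_{\mu\alpha\nu\beta}h^{\alpha\beta},\qquad
Q_{\mu\nu}:=\nabla_{(\mu}\mathcal C_{\nu)}-\tfrac12g_{\mu\nu}\nabla^\alpha\mathcal C_\alpha .
$$
Then $\mathcal E-Q$ is the trace reverse of $-\frac12Ph$. The *reduced system*, with prescribed sources $(\mathcal E',\mathcal I',\mathcal W')$, consists of Eq. (2.8) and
$$
\mathcal E-Q=\mathcal E',\qquad \mathcal I=\mathcal I',\qquad [\mathcal C_\mu]=0,\qquad \mathcal W-\mathcal C_\chi=\mathcal W' . \tag{2.9}
$$

Let us write this system out. By Eqs. (2.4), (2.7) and (2.8),
$$
\begin{aligned}
\mathcal I_{ij}&=-\tfrac12[\partial_\chi h_{ij}]+\phi[\partial_\chi K_{ij}]-\tfrac12[K_{ij}h_{\chi\chi}]-\lambda\,\delta q_{ij},\\
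[\mathcal C_i]&=[\partial_\chi h_{\chi i}]-3\lambda h_{\chi i},\\
[\mathcal C_\chi]&=\tfrac12[\partial_\chi h_{\chi\chi}]-\tfrac12[\partial_\chi h^j{}_j]+[K^{ij}h_{ij}-Kh_{\chi\chi}].
\end{aligned}
$$
In the second line, the term $[D^jh_{ij}]=2\lambda D_i\phi$ has canceled against $\frac12D_i[h^\nu{}_\nu]$. Since $\phi=-[h_{\chi\chi}]/2\lambda$, the source-free reduced system is Eq. (2.8) and
$$
Ph=0,\qquad [\nabla_nh]=B_+h_++B_-h_-, \tag{2.10}
$$
$$
(\Box_3-\overline{m^2})\phi=\tfrac12\overline{\partial_\chi h_{\chi\chi}}+\overline{K^{ij}h_{ij}}-\tfrac12\overline{Kh_{\chi\chi}} . \tag{2.11}
$$
Here $B_\pm$ are smooth matrices determined by the background. They contain no differential operators, which is all we need to know about them.

We work near a point $p\in\Sigma$, taken as the origin, with $y^0$ a time function. Let
$$
\mathcal D=\{-2T<y^0<T,\ |(y^1,y^2,\chi)|<v(T-y^0)\},
$$
where $v$ exceeds the coordinate speed of light and $T$ is small. Fix a smooth function $\vartheta(y^0)$ equal to $0$ for $y^0\le-3T/2$ and to $1$ for $y^0\ge-T$. "In the past" means $y^0\le-3T/2$.

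**Lemma 1.** *Let $u$ be a multiplet obeying $\Box u+(\text{terms of order}\le1)=F$ on each side, with $[\partial_\chi u]=B_+u_++B_-u_-+F_1$. Require either that $u$ be continuous, or that all components except $u^0$ be continuous and*
$$
\Box_3[u^0]+\lambda\,\overline{\partial_\chi u^0}=E_+u_++E_-u_-+F_2 .
$$
*Let the coefficient matrices and sources be smooth up to $\Sigma$, and let the sources vanish in the past. Then there is a unique solution in $\mathcal D$ that vanishes in the past. It is smooth up to $\Sigma$, and each of its $C^m$ norms is locally bounded by a $C^{m'}$ norm of the sources.*

The proof is in Appendix A. The reduced system is of the second type, with $u^0=h_{\chi\chi}$ and continuous components $h_{\chi i}$ and $h_{ij}+h_{\chi\chi}q_{ij}$.

Suppose that the sources in Eq. (2.9) satisfy the identities (2.6). Subtracting these identities from those for $(\mathcal E,\mathcal I,\mathcal W)$ gives
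$$
\nabla^\nu Q_{\mu\nu}=0,\qquad [Q_{\chi i}]=0,\qquad [Q_{\chi\chi}]=2\lambda\mathcal C_\chi .
$$
Now $2Q_{\chi i}=q_{ij}\partial_\chi\mathcal C^j+D_i\mathcal C_\chi$ and $2Q_{\chi\chi}=(\partial_\chi+K)\mathcal C_\chi-D_j\mathcal C^j$. Hence
$$
(\Box+\Lambda)\mathcal C^\mu=0,\qquad[\mathcal C^\mu]=0,\qquad[\partial_\chi\mathcal C^\mu]=\lambda\,\mathcal C^\chi n^\mu . \tag{2.12}
$$
By Lemma 1, $\mathcal C$ vanishes if it does so in the past.

The gauge can always be reached. A vector field $\xi$ with $[\xi]=0$ acts by $h\to h-\mathcal L_\xi g$ and $\phi\to\phi+\xi^\chi$, and its tangential part is absorbed in a reparametrization of $\Sigma$. We solve
$$
\begin{gathered}
(\Box+\Lambda)\xi_\mu=\vartheta\,\mathcal C_\mu,\qquad [\partial_\chi\xi^j]=\vartheta\,q^{jk}[h_{\chi k}],\\
[\partial_\chi\xi^\chi]=\lambda\xi^\chi+\vartheta\big(\lambda\phi+\tfrac12[h_{\chi\chi}]\big)
\end{gathered} \tag{2.13}
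$$
by Lemma 1. The gauge conditions then hold for $y^0>-T$. Residual gauge transformations obey Eq. (2.12), with $\xi$ in place of $\mathcal C$.

## III. PERTURBED EQUATION

### A. Gravitational field near the world sheet

Let $S$ be a real function on $\Sigma$ near $p$ whose gradient $\ell^i=D^iS$ is null and future directed. We study ripples
$$
\phi=Ae^{i\omega S},\qquad k^i=\omega\ell^i,\qquad \epsilon:=\omega^{-1/3}\to0 .
$$
By Eq. (2.1), $K_{ij}\ell^i\ell^j$ has the same value on both sides. We assume that it is nonzero and orient $n$ so that
$$
\alpha:=-K_{ij}\ell^i\ell^j>0,\qquad \beta:=(2\alpha)^{1/3}. \tag{3.1}
$$
By Eq. (2.3), this assumption holds for all but at most four null directions at any point where $C_{\chi i\chi j}$ jumps.

The spacetime null geodesics tangent to $\ell$ have $d^2\chi/ds^2=\alpha$ at contact, so they lie in $M_+$. Two of them pass through each nearby point of $M_+$. One is approaching its contact with the wall, and the other has left it. Let $\psi_{\rm in}$ and $\psi_{\rm out}$ be the values of $S$ at the two contact points. Appendix B constructs functions $\theta,\eta$, smooth up to $\Sigma$ on each side, such that
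$$
\psi_{\rm out,\,in}=\theta\pm\tfrac23\eta^{3/2}\ \text{ in }M_+,\qquad
\theta=S+O(\chi^2),\qquad\eta=\beta\chi+O(\chi^2).
$$

We use the following terms for fields depending on $\omega$.

- A field is *tempered* if each of its derivatives is bounded by a power of $\omega$, locally uniformly up to $\Sigma$. The symbol $O(\omega^{-\infty})$ refers to the same norms.
- We write $U\approx0$ if the integral of $U$ against every fixed smooth test field of compact support is $O(\omega^{-\infty})$.
- A tempered field $u$ is *outgoing* if $e^{-i\omega\psi_{\rm in}}u\approx0$ in $\chi>0$. This says that no wave arrives along the tangent rays with the phase of the ripple.
- A *formal operator* is a Laurent series in $\epsilon$ whose coefficients are differential operators on $\Sigma$. An equation containing one is understood to hold to any prescribed order after a sufficiently late truncation. A formal operator is invertible if its leading coefficient is a nowhere vanishing function.

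Let $P$ denote either the operator of Sec. II B or $\Box+\Lambda$ on vectors. An *Airy wave* is a field
$$
u=e^{i\omega\theta}\Big\{a\,w(\omega^{2/3}\eta)+\epsilon\,b\,w'(\omega^{2/3}\eta)\Big\}, \tag{3.2}
$$
where $a,b$ are asymptotic series in $\epsilon$ that solve the transport equations (B2), and
$$
w(z)={\rm Ai}(e^{-i\pi/3}z)\ \text{ in }M_+,\qquad w(z)={\rm Ai}(-z)\ \text{ in }M_- .
$$
Away from $\Sigma$, an Airy wave is a geometrical optics wave with phase $\psi_{\rm out}$ in $M_+$, and it is $O(\omega^{-\infty})$ in $M_-$. It is outgoing, because $d(\psi_{\rm out}-\psi_{\rm in})\ne0$ for $\chi>0$. The values of $w'(0)/w(0)$ on the two sides are
$$
\nu_+=e^{2\pi i/3}\nu,\qquad \nu_-=\nu,\qquad
\nu:=-\frac{{\rm Ai}'(0)}{{\rm Ai}(0)}=\frac{3^{1/3}\,\Gamma(2/3)}{\Gamma(1/3)} . \tag{3.3}
$$

**Lemma 2.** *There are formal operators*
$$
N_\pm=\epsilon^{-2}\beta\nu_\pm+O(\epsilon^{-1}) \tag{3.4}
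$$
*with the following properties near $p$.*

*(a) For each series $U$ on $\Sigma$, there is on each side an Airy wave with boundary value $e^{i\omega S}U$, unique up to $O(\omega^{-\infty})$. It satisfies $Pu=O(\omega^{-\infty})$ and has $\nabla_nu=e^{i\omega S}N_\pm U$ on $\Sigma$ to all orders.*

*(b) Every tempered outgoing field with $Pu=O(\omega^{-\infty})$ satisfies $e^{-i\omega S}\nabla_nu_\pm\approx N_\pm(e^{-i\omega S}u_\pm)$ on $\Sigma$.*

*(c) If $h$ is an Airy wave, so is $\mathcal C_\mu(h)$.*

The proof is in Appendix B. Part (b) does not assume that $u$ has the form (3.2).

### B. Closed EOM on generic background spacetimes

Consider a tempered solution with $h$ outgoing, in any gauge. We first check that the transformation (2.13) preserves these properties.

By Lemma 1, $\xi$ is tempered. Put $\tilde\xi=e^{-i\omega\psi_{\rm in}}\xi$ and $X=\nabla\psi_{\rm in}$. In $\chi>0$,
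$$
(2\nabla_X+\Box\psi_{\rm in})\tilde\xi\approx i\omega^{-1}(\Box+\Lambda)\tilde\xi .
$$
Followed backward, the incoming rays stay in $\chi>0$ and reach the region where $\xi=0$. Integration along them improves a bound $O(\omega^m)$ on all test integrals of $\tilde\xi$ to $O(\omega^{m-1})$. By iteration $\xi$ is outgoing, and so is the transformed $h$.

Next we check that the resulting amplitude $A$ is unambiguous. Suppose that two outgoing representatives in our gauge differ by a tempered $\xi$. Then
$$
X_{(\mu}\tilde\xi_{\nu)}\approx i\omega^{-1}\nabla_{(\mu}\tilde\xi_{\nu)} .
$$
The map $\tilde\xi\mapsto X_{(\mu}\tilde\xi_{\nu)}$ is injective, so the same iteration shows that $\xi$ is outgoing. Equation (2.12) and Lemma 2(b) now give
$$
\big(N_+-N_-+O(1)\big)\,e^{-i\omega S}\xi|_\Sigma\approx0 . \tag{3.5}
$$
Since $\nu_+\ne\nu_-$, this operator is invertible. The change $e^{-i\omega S}\xi^\chi$ in $A$ is therefore $\approx0$.

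We can now eliminate the metric perturbation. Put $H_\pm=e^{-i\omega S}h_\pm|_\Sigma$. By Lemma 2(b), Eqs. (2.8) and (2.10) become
$$
H_+-H_-=2\lambda A\Pi,\qquad (N_+-B_+)H_+\approx(N_-+B_-)H_- .
$$
The operator $\Delta:=N_+-N_--B_+-B_-$ is invertible, so
$$
H_\pm\approx-2\lambda\,\Delta^{-1}(N_\mp\pm B_\mp)(A\Pi)
=\Big\{\frac{2\lambda\,\nu_\mp}{\nu_--\nu_+}\,\Pi+O(\epsilon)\Big\}A . \tag{3.6}
$$
Substitution in the right side of Eq. (2.11) defines a formal operator $\mathcal M$ by
$$
\mathcal MA:=\tfrac12\overline{(NH)_{\chi\chi}}+\overline{K^{ij}H_{ij}}-\tfrac12\overline{KH_{\chi\chi}}
=\sum_{j\ge0}\epsilon^{j-2}\mathcal M_jA . \tag{3.7}
$$
Each $\mathcal M_j$ is obtained in finitely many steps from $S$ and the background geometry at the wall.

Only the first term of Eq. (3.7) contributes to $\mathcal M_0$. Using $\Pi_{\chi\chi}=-1$ and
$$
\frac{\nu_+\nu_-}{\nu_--\nu_+}=-\frac{\nu}{\sqrt3}\,e^{-i\pi/6},
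$$
we find $\mathcal M_0=\lambda\beta\nu e^{-i\pi/6}/\sqrt3$. Since $c_0=\nu/(2\sqrt3)$, we have proved the following.

**Theorem 1.** *Assume $K_{ij}\ell^i\ell^j\neq0$ at $p$. Near $p$, every tempered outgoing solution can be brought to the gauge of Sec. II B while remaining tempered and outgoing. Its amplitude $A=e^{-i\omega S}\phi$ is then gauge invariant up to terms $\approx0$, and it obeys the closed equation*
$$
e^{-i\omega S}(\Box_3-\overline{m^2})\big(Ae^{i\omega S}\big)\approx\mathcal MA , \tag{3.8}
$$
*where*
$$
\mathcal M=c_0\,e^{-i\pi/6}\,\kappa\sigma\,|2K_{ij}k^ik^j|^{1/3}+O(\omega^{1/3}).
$$

The back reaction grows as $\omega^{2/3}$. It therefore dominates the mass term of Eq. (1.1) at short wavelengths, but it is smaller than the transport term, which is of order $\omega$.

### C. Freely oscillating walls

Theorem 1 would be empty if every outgoing solution had $A\approx0$, as the O(3,1) examples might suggest. We now construct solutions with arbitrary initial amplitude, in three steps.

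*Step 1: the reduced system.* With $\mathcal T:=2\ell^iD_i+\Box_3S$, Eq. (3.8) reads
$$
i\,\mathcal TA=\sum_{j\ge0}\epsilon^{j+1}\mathcal M_jA-\epsilon^3(\Box_3-\overline{m^2})A . \tag{3.9}
$$
For $A=\sum\epsilon^jA_j$, this is a sequence of linear ordinary differential equations along the integral curves of $\ell$. It has a unique solution for given data at $y^0=0$.

Define $H_\pm$ by Eq. (3.6), and let $h$ be the corresponding Airy waves, with all series summed by Borel's lemma. A change of $h_+$ by $O(\omega^{-\infty})$ makes Eq. (2.8) exact. The source-free reduced system then holds up to $O(\omega^{-\infty})$.

*Step 2: the gauge constraint.* It follows that $\mathcal C$ satisfies Eq. (2.12) up to $O(\omega^{-\infty})$. By Lemma 2(c) it is an Airy wave. Its boundary amplitude is annihilated by the invertible operator in Eq. (3.5), and so vanishes to all orders. The uniqueness in Lemma 2(a) gives $\mathcal C=O(\omega^{-\infty})$. Thus $\mathcal E$, $\mathcal I$ and $\mathcal W$ are all $O(\omega^{-\infty})$.

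*Step 3: removal of the error.* We switch these errors off in the past while preserving the identities (2.6). Set
$$
\mathcal E'_{ij}=\vartheta\mathcal E_{ij},\qquad\mathcal I'=\vartheta\mathcal I,\qquad\mathcal W'=\vartheta\mathcal W,\qquad
\mathcal E'_{\chi\mu}|_{\chi=0^-}=\vartheta\mathcal E_{\chi\mu}|_{\chi=0^-}.
$$
Define $\mathcal E'_{\chi\mu}$ at $\chi=0^+$ by the jump relations in Eq. (2.6).

By Eq. (2.7), the condition $\nabla^\nu\mathcal E'_{\mu\nu}=0$ consists of ordinary differential equations in $\chi$, first for $\mathcal E'_{\chi i}$ and then for $\mathcal E'_{\chi\chi}$. We integrate them away from $\Sigma$. The resulting sources satisfy Eq. (2.6), vanish in the past, and are $O(\omega^{-\infty})$. Because $\vartheta$ is independent of $\chi$, they equal $(\mathcal E,\mathcal I,\mathcal W)$ for $y^0>-T$.

Lemma 1 gives a solution $(h',\phi')=O(\omega^{-\infty})$ of the reduced system with these sources, vanishing in the past. By Eq. (2.12), $\mathcal C(h')=0$. Hence $(h-h',\phi-\phi')$ is an exact solution for $y^0>-T$. A final transformation (2.13) on a smaller domain, which is $O(\omega^{-\infty})$, restores the gauge exactly. We have proved the following.

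**Theorem 2.** *Assume $K_{ij}\ell^i\ell^j\neq0$ at $p$, and let $A_*$ be any smooth function on $\Sigma\cap\{y^0=0\}$. In a neighborhood of $p$ independent of $\omega$, the linearized Einstein and junction equations have exact solutions with the following properties. The metric perturbation is an Airy wave up to $O(\omega^{-\infty})$. The displacement is $\phi=Ae^{i\omega S}$, where $A\sim\sum\epsilon^jA_j$ with all derivatives. The series solves Eq. (3.9) and equals $A_*$ at $y^0=0$.*

For these solutions, Eq. (3.9) gives
$$
\mathcal TA=-\epsilon\,c_0\kappa\sigma\beta\,e^{i\pi/3}A+O(\epsilon^2).
$$
Multiplying by $\omega A^*$ and taking the real part, we obtain
$$
D_i\big(|\phi|^2k^i\big)=-\tfrac12c_0\,\kappa\sigma\,|2K_{ij}k^ik^j|^{1/3}\,|\phi|^2+O(\omega^{1/3}). \tag{3.10}
$$
The current on the left is the wave action, which is conserved for a test wall. Let an observer on the wall measure the frequency $\Omega$, and define the bending radius $L$ by $|K_{ij}k^ik^j|=\Omega^2/L$. To leading order, the action decays at the rate
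$$
\gamma=2^{1/3}\,4\pi c_0\,\frac{G\sigma}{(\Omega L)^{1/3}}\approx3.33\,\frac{G\sigma}{(\Omega L)^{1/3}} . \tag{3.11}
$$

The emitted wave can be read off from Eqs. (3.6) and (B3). Along an outgoing ray, its leading amplitude is a nonzero multiple of $\omega^{-1/6}A_0$, evaluated at the contact point, times the parallel transport of $\Pi_{\mu\nu}$. Let $e$ be a unit vector tangent to the wall and orthogonal to $\ell$. The transverse part of $\Pi$ is $e\otimes e-n\otimes n$, which is nonzero and trace free. The radiation is therefore a physical gravitational wave, linearly polarized along the wall normal.

As a check of Eq. (3.10), we compute the flux of gravitational wave action [14] leaving the wall. In the normalization in which the wall current is $\sigma|\phi|^2k^i$, this flux is $(2\kappa)^{-1}{\rm Im}(h_{\chi\chi}^*\partial_\chi h_{\chi\chi})$ at $\chi=0^+$. Equation (3.6) gives $|h_{\chi\chi}|^2\simeq\kappa^2\sigma^2|\phi|^2/3$, and ${\rm Im}\,\nu_+=\sqrt3\,\nu/2$. The flux is thus $\frac12c_0\kappa\sigma^2\beta\omega^{2/3}|\phi|^2$, which is the loss in Eq. (3.10) multiplied by $\sigma$.

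### D. Spherically symmetric background case

Let the wall have area radius $R(\tau)$ and separate two Schwarzschild–(anti-)de Sitter regions with masses $\mathsf m_\pm$. The radius may follow any solution of the background equations. Take
$$
S=d-\int\frac{d\tau}{R},
$$
where $d$ is a local distance function on the unit sphere. Then $\omega$ is the angular wave number $l$, and $\Omega=l/R$.

The Weyl tensor is invariant under radial boosts, so on each side $C_{\chi i\chi j}k^ik^j=-3G\mathsf m\,\Omega^2/R^3$. Equation (2.3) gives
$$
K_{ij}k^ik^j=-\frac{3[\mathsf m]}{4\pi\sigma R^3}\,\Omega^2 .
$$
Both theorems therefore apply whenever the two masses differ. The radiation goes into the side of larger mass, and
$$
\gamma\approx3.33\,G\sigma\left(\frac{3\,|\mathsf m_+-\mathsf m_-|}{4\pi\sigma R^2\,l}\right)^{1/3}. \tag{3.12}
$$
The vacuum energies enter this leading rate only through $R(\tau)$. For a weakly gravitating static critical bubble, $[\mathsf m]=4\pi\sigma R^2/3$, and $\gamma\approx3.33\,G\sigma\,l^{-1/3}$.

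The O(3,1) walls of Refs. [3,4] have $\mathsf m_\pm=0$ and $K_{ij}\propto q_{ij}$. Their null geodesics are also spacetime geodesics, so the mechanism found here is absent.

## IV. SUMMARY

We have evaluated the back reaction term in the EOM of Ref. [5] for short-wavelength ripples, on backgrounds without symmetry and at finite $G\sigma$. The result is the closed, gauge-invariant equation (3.8), whose leading correction is the complex mass squared (1.2). Every initial profile is realized by an exact linearized solution with no incident radiation, up to terms smaller than any power of the wavelength. These ripples travel along null geodesics of the world sheet and are damped at the rate (3.11).

This is compatible with the observation that the displacement can be recovered from the bulk field [3,4,7]. In our gauge, that observation is Eq. (2.8). The bulk field in question need not be an incident wave, however. It can be a layer of thickness $(L/\Omega^2)^{1/3}$ that the ripple carries with it, together with the radiation leaving that layer.

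Our results are linear, local in spacetime, and asymptotic in the wavelength. They are not uniform as $K_{ij}k^ik^j\to0$, and they do not cover totally umbilic walls. The passage of a ripple through a zero of $K_{ij}k^ik^j$, where the radiation changes sides, remains to be analyzed.

## APPENDIX A: PROOF OF LEMMA 1

Replace $u_\pm$ by $\exp(\mp\chi B_\pm)u_\pm$, and then subtract $\chi F_1$ on the $+$ side. This leaves the boundary values and the form of the equations unchanged, and it gives $[\partial_\chi u]=0$.

The problem now has a weak formulation with principal part
$$
\sum_a\int_{\chi\ne0}g^{\mu\nu}\partial_\mu u^a\,\partial_\nu\varphi^a+\frac1\lambda\int_\Sigma q^{ij}\,\partial_i[u^0]\,\partial_j[\varphi^0], \tag{A1}
$$
where the integrals use the metric volume elements. At each time, $u$ and the test multiplet $\varphi$ belong to $H^1$ on each side. Their components with $a\ne0$ are continuous, and the jump of the zeroth component belongs to $H^1$ on the wall. Integration by parts produces the surface term $-[\varphi^0](\partial_\chi u^0+\lambda^{-1}\Box_3[u^0])$, as required. In the continuous case the second integral is absent.

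Let $\mathsf E(y^0)$ be the sum of the scalar wave energies of the $u^a$, plus $\lambda^{-1}$ times the wave energy of $[u^0]$ on the wall, with the squared $L^2$ norms included. It is positive because $\lambda>0$.

Taking $\varphi=\partial_0u$, the bulk flux into the wall cancels against the principal source of wall energy. The remaining surface terms have the form $\partial_0[u^0](E_+u_++E_-u_-+F_2)$, and the trace inequality bounds $u_\pm$ in $L^2$ by the bulk energy. Hence
$$
\frac{d\mathsf E}{dy^0}\le C\big(\mathsf E+\|F\|^2_{L^2}+\|F_2\|^2_{L^2}\big). \tag{A2}
$$
The lateral boundary of $\mathcal D$ is spacelike and contributes with the favorable sign. This proves uniqueness in $\mathcal D$.

For existence, extend the coefficients and sources from the small region under consideration to all of space. Estimate (A2) yields a weak solution by Galerkin's method [15].

Tangential derivatives $\partial/\partial y^i$ preserve the form of the problem. Since the principal part is $\partial_\chi^2+q^{ij}\partial_i\partial_j$, the commutators are controlled by the energies of the tangential derivatives of the same or lower order. Difference quotients and (A2) therefore bound all tangential derivatives. No compatibility conditions arise, because everything vanishes in the past. The bulk equation then bounds the normal derivatives, and Sobolev embedding gives the $C^m$ estimates. ∎

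## APPENDIX B: PROOF OF LEMMA 2

Parts 1 and 2 are the construction of Ref. [12], adapted to tensor fields.

### 1. Phases

Label the points of the tangent rays by the contact point and the affine parameter $s$, and put $X=d/ds$. Since $\chi=\frac12\alpha s^2+O(s^3)$, the function $r=s(\chi/s^2)^{1/2}$ is smooth. The variables $(y,r)$ are coordinates on this parameter space, and the map to spacetime is $(y,r)\mapsto(y,\chi=r^2)$.

Let $\psi$ be the value of $S$ at the contact point. The product of $X$ with a connecting vector is constant along each null geodesic, so $d\psi$ is the pullback of $X_\mu dx^\mu$. In particular,
$$
\partial_r\psi=2r\,\frac{d\chi}{ds}=2\sqrt{2\alpha}\,r^2+O(r^3).
$$
We may therefore write $\psi=\theta+\frac23t^3$, with $\theta$ even in $r$ and $t=(2\alpha)^{1/6}r+O(r^3)$ odd.

A smooth even function of $r$ is a smooth function of $r^2$ [16]. Thus $\theta$ and $\eta:=t^2$ are smooth in $(y,\chi)$. The vector $X=\nabla\theta+t\nabla\eta$ is null for both signs of $t$, which gives
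$$
(\nabla\theta)^2+\eta(\nabla\eta)^2=0,\qquad\nabla\theta\cdot\nabla\eta=0 . \tag{B1}
$$
On $\Sigma$ we have $\theta=S$, $\partial_\chi\theta=0$, $\eta=0$ and $\partial_\chi\eta=\beta$.

For $M_-$, extend its metric smoothly across $\Sigma$, apply the same construction, and continue $\theta,\eta$ smoothly back to $\chi<0$. The value of $\alpha$ is the same, and Eq. (B1) holds to infinite order at $\Sigma$.

### 2. Amplitudes

For any solution of $w''=-zw$, the functions $f_0=w(\omega^{2/3}\eta)$ and $f_1=\epsilon w'(\omega^{2/3}\eta)$ obey
$$
\nabla f_0=\omega f_1\nabla\eta,\qquad\nabla f_1=-\omega\eta f_0\nabla\eta .
$$
Apply $P$ to Eq. (3.2). The terms of order $\omega^2$ vanish by Eq. (B1). With $T_f:=2\nabla^\mu f\,\nabla_\mu+\Box f$, the remaining coefficients of $f_0$ and $f_1$ vanish if
$$
\begin{aligned}
iT_\theta a-\eta T_\eta b-(\nabla\eta)^2b&=-\epsilon^3Pa,\\
iT_\theta b+T_\eta a&=-\epsilon^3Pb .
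\end{aligned} \tag{B2}
$$

At each order in $\epsilon$, take $m$ normal derivatives at $\Sigma$. The first equation determines $(2m+1)\beta^2\partial_\chi^mb$, and the second then determines $2\beta\,\partial_\chi^{m+1}a$. All Taylor coefficients of $a$ and $b$ are thus given by formal operators acting on $a|_\Sigma$.

In $M_-$ we realize these Taylor series by Borel's lemma, and we require Eq. (B2) only to infinite order at $\Sigma$. This suffices, because the decay of ${\rm Ai}$ gives $|\chi|^m(|f_0|+|f_1|)=O(\omega^{-2m/3})$.

In $M_+$, add $it$ times the second equation to the first and use $X(t)=\frac12(\nabla\eta)^2$. The result is
$$
\big(2\nabla_X+\Box\theta+t\,\Box\eta\big)(a+itb)=i\epsilon^3(Pa+itPb). \tag{B3}
$$
At each order this is a regular linear differential equation along the rays, with initial value $a|_\Sigma$ at $r=0$. The even and odd parts of its solution give smooth $a$ and $b$.

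If $|dy/dr|\le C$ on the rays, the solution exists and is unique at all orders on a fixed domain $|y|+C\sqrt\chi<\delta$. Its support lies within distance $C\sqrt\chi$ of the support of $a|_\Sigma$.

On $\Sigma$,
$$
\begin{aligned}
e^{-i\omega S}u&=w(0)\,(a+\epsilon\nu_\pm b),\\
e^{-i\omega S}\nabla_nu&=w(0)\,\big(\epsilon^{-2}\beta\nu_\pm a+\nabla_na+\epsilon\nu_\pm\nabla_nb\big).
\end{aligned}
$$
The first relation can be inverted for $a|_\Sigma$. Substitution in the second gives Eq. (3.4), and Borel summation in $\epsilon$ completes the proof of (a).

For (c), note that differentiation maps pairs $(a,b)$ to pairs by rules independent of $w$. The Bianchi identity gives
$$
(\Box+\Lambda)\mathcal C_\mu=\nabla^\nu\big(Ph_{\mu\nu}-\tfrac12g_{\mu\nu}(Ph)^\alpha{}_\alpha\big).
$$
This holds for two independent choices of $w$, and hence it holds for the pairs. The pair belonging to $\mathcal C$ therefore solves Eq. (B2) for the operator $\Box+\Lambda$.

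### 3. General outgoing fields

Let $Z$ be a test field on $\Sigma$ with small compact support. Repeat the construction with $w$ replaced by its complex conjugate, and then conjugate the resulting field. On each side this gives a field $\varphi$ with
$$
P\varphi=O(\omega^{-\infty}),\qquad \varphi|_\Sigma=e^{-i\omega S}Z,\qquad \nabla_n\varphi|_\Sigma=e^{-i\omega S}N'_\pm Z,
$$
for certain formal operators $N'_\pm$. Away from $\Sigma$, this field has the phase factor $e^{-i\omega\psi_{\rm in}}$ in $M_+$ and is $O(\omega^{-\infty})$ in $M_-$.

Multiply $\varphi$ by a cutoff in $\chi$ equal to $1$ near $\Sigma$. By the support property above, the product has compact support. The extra term in $P\varphi$ is $O(\omega^{-\infty})$ in $M_-$. In $M_+$ it is $e^{-i\omega\psi_{\rm in}}$ times an asymptotic series of test fields supported in $\chi>0$. Its integral against a tempered outgoing $u$ is therefore $O(\omega^{-\infty})$.

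Since $P$ is formally self-adjoint, Green's identity gives, on each side,
$$
\int_\Sigma Z\cdot e^{-i\omega S}\nabla_nu_\pm=\int_\Sigma (N'_\pm Z)\cdot e^{-i\omega S}u_\pm+O(\omega^{-\infty}).
$$
This is statement (b) with the transpose of $N'_\pm$ in place of $N_\pm$. Applying it to the Airy waves of part (a) shows that these two formal operators coincide. ∎
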